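\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}

\title{Efficient repeated bilateral trade with confidential reports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer and a seller with independent Markov types trade repeatedly, and either may leave at any date. Lamba (2022) determines when they can trade efficiently, provided that reports are made public and types are stochastically monotone. This paper removes both restrictions. One number, the margin, measures the surplus left after information rents at the worst history of \emph{trades}. With an intermediary who must expect to break even after every history, efficiency is attainable if and only if the margin is non-negative. Without an intermediary, a positive margin suffices, even though both agents see every price. At a margin of zero the intermediary can be indispensable. For monotone types the margin has an explicit formula. It can be positive at every discount factor while public mechanisms fail unless the agents are almost perfectly patient.
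\end{abstract}

\section{Introduction}

Can two privately informed traders, who may part at any time and receive no outside money, trade efficiently in every period? In a single meeting they typically cannot \citep{MS}. In a long relationship future gains can pay for current information rents, and the issue is whether they are large enough. \citet{Lamba} settles this for \emph{public} mechanisms, which announce both reports at the end of each period, when types follow stochastically monotone Markov chains. He computes the largest profit $\Pi^*(v,c)$ that a broker can expect from efficient trade once the value $v$ and the cost $c$ have been announced. Efficiency can be sustained exactly when all these numbers, and their ex ante counterpart, are non-negative.

Announcing the reports is a design choice, so the question remains open for mechanisms in general. It is not clear that secrecy can help. Without a broker both traders see the same price, and a price that provides incentives must respond to the reports. For this reason \citet[Section 7.3]{Lamba} argues informally that the public mechanism is the most permissive one under ex post budget balance. He leaves a general treatment of disclosure for future work.

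This paper gives that treatment. I allow any messages, lotteries and private signals, and require only that each agent see whether trade occurs and what he or she pays. The chains need not be monotone. The answer depends on one number $M$, which I call the \emph{margin}. It is the value of a linear program in which prices and signals do not appear. For monotone types,
\[
M=\inf\ \E\big[\Pi^*(v_t,c_t)\mid q_1,\dots,q_t\big],
\]
where $q_\tau$ indicates trade in period $\tau$ and the infimum runs over all histories of trades, including the empty one. Lamba's inequalities therefore need to hold only on average, given the trades.

The first result is exact. With an intermediary who must expect to break even after every history, some mechanism sustains efficiency if and only if $M\ge0$.

The second result is that the intermediary can be dismissed whenever $M>0$. The price is then a lottery over two fixed amounts. Its mean provides the incentives, while its realization says little about the reports.

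It is natural to conjecture that $M\geq0$ also suffices without an intermediary. The third result is that this holds generically but is false in general. I give monotone primitives with $M=0$ for which every ex post balanced mechanism fails. Thus the equivalence of interim and ex post budget balance, which Lamba proves for public mechanisms, can break down in the unrestricted class, and it can do so only at $M=0$.

Finally, the gain from secrecy can be as large as possible. For any $\bar\delta<1$ there is a two-type economy in which efficiency is attainable at every discount factor, but is unattainable by public mechanisms at every discount factor up to $\bar\delta$.

\medskip
\noindent{\bf Related Literature.} The closest work is \citet{Lamba}. The environment, the notion of interim budget balance, the numbers $\Pi^*$, and the use of history-dependent constants to move utility all come from that paper. \citet{AM} study independent draws over time under ex post incentive constraints. \citet{ST} characterize efficient trade with persistent types when the budget need only balance ex ante. \citet{AS} construct an efficient balanced dynamic mechanism and give conditions under which patient agents stay in it. \citet{Yoon} studies the budget of the dynamic pivot mechanism, and \citet{Garrett} allows uncertain arrival. Recent sharp results on the loss from private information \citep{LQRW} and on deficits \citep{LHB} concern the one-shot problem. I know of no earlier characterization that combines participation in every period, interim or ex post budget balance, and unrestricted disclosure.

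That withholding information pools constraints is the principle of \citet{Myerson}; \citet{SW} show its force in cartels. The difficulty here is that prices cannot be withheld. My two-point price is the randomized response of \citet{Warner}, analyzed through likelihood ratios as in differential privacy \citep{DMNS}. Mean payments are balanced in the manner of \citet{AGV} and \citet{AS}.

Conditional on past trades the agents' types are correlated. Dividing a surplus between such agents is related to the duality between common priors and bets \citep{Samet} and to balanced transfers with correlated types \citep{ACG,KS}. I need bounds that hold uniformly over time, and obtain them by a one-coordinate-at-a-time argument in the spirit of \citet{JS}. For non-monotone chains I also use lumpability \citep{Kemeny}, the testing of a report against later reports \citep[see][]{HTV}, and mixing with a strictly truthful mechanism \citep[see][]{NST}.

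\section{Model}

Time is $t=1,2,\dots$, and the common discount factor is $\delta\in(0,1)$. In period $t$ the seller can produce one perishable unit at cost $c_t\in\C$, and the buyer values it at $v_t\in\V$. The sets $\V,\C\subset\mathbb R$ are finite and disjoint, with extreme points $\underline v,\overline v$ and $\underline c,\overline c$. Values and costs follow independent Markov chains with priors $f,g$ and transitions $f(\cdot|\cdot),g(\cdot|\cdot)$, all of full support. Conditioning on a type at date $0$ means using the prior.

Write $\theta_t=(v_t,c_t)$ and $\theta^t=(\theta_1,\dots,\theta_t)$, and likewise for other sequences. Fix $\zeta\in(0,1)$ no larger than any initial or transition probability of $\theta_t$, and put $\rho=1-\zeta^2$. Types are \emph{monotone} if $f(\cdot|v)$ and $g(\cdot|c)$ are non-decreasing in $v$ and $c$ in the sense of first-order stochastic dominance. Monotonicity is assumed only where stated.

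A \emph{mechanism} is run by a committed mediator. In each period the agents privately learn their types. Either may then leave, which gives both zero from that period on. Otherwise each sends a confidential message. The mediator then draws a trade decision $q_t\in\{0,1\}$, a payment $x_{B,t}$ by the buyer, a payment $x_{S,t}$ to the seller, and a private signal for each agent. The distribution of this draw may depend on the mediator's entire record. Message and signal spaces are arbitrary standard Borel spaces. Each agent observes $q_t$, his or her own payment and his or her own signal, and forgets nothing. Flow payoffs are $v_tq_t-x_{B,t}$ and $x_{S,t}-c_tq_t$.

The model is symmetric under $(v,c)\mapsto(-c,-v)$. I therefore state most definitions and arguments for the buyer only.

\section{The institutional framework}

\subsection{Incentives, participation and efficiency}

Let $q(v,c)=\mathbf 1\{v>c\}$ be the efficient rule, let $y(v,c)=\max\{v-c,0\}$, and let
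\[
W(\theta)=\E\Big[\sum_{k\ge0}\delta^k y(\theta_{t+k})\,\Big|\,\theta_t=\theta\Big].
\]

\begin{definition}
A mechanism \emph{sustains efficiency} if it has a Bayes--Nash equilibrium in which, almost surely, nobody leaves and $q_t=q(\theta_t)$ for all $t$, and in which $\E\sum_t\delta^t(|x_{B,t}|+|x_{S,t}|)<\infty$.
\end{definition}

The impossibility results use only this weak requirement. The mechanisms that I construct are direct, and staying and reporting truthfully is a perfect Bayesian equilibrium of them.

\subsection{Budget balance}

\begin{definition}
The mechanism satisfies \emph{ex post budget balance} if $x_{B,t}=x_{S,t}$ for all $t$. It satisfies \emph{interim budget balance} if, for every $t\ge0$, the equilibrium expectation of $\sum_{\tau>t}\delta^{\tau-t-1}(x_{B,\tau}-x_{S,\tau})$, given the mediator's entire record of the first $t$ periods, is almost surely non-negative.
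\end{definition}

The first notion implies the second. Under the first, the common payment $x_t$ is the \emph{price}, and both agents see it. Under the second, the mediator is an intermediary who never expects a loss from continuing.

\subsection{A change of variables}

A \emph{trade history} is a sequence $\omega=q^t$, $t\ge0$. The buyer's \emph{own history} is $h_B=(v^t,q^t)$, and the seller's is $h_S=(c^t,q^t)$. I consider only histories with positive probability under efficient trade, and write $h$ for $h_B$ when no confusion can arise. Let $\gamma(\cdot|h)$ be the law of $c_{t+1}$ given $h$. Let $h[v',c]=(h,v',q(v',c))$ be the next own history. For a function $\phi$ on $\V$ put
\[
\Delta_{v,v'}\phi=\sum_{u\in\V}[f(u|v)-f(u|v')]\,\phi(u).
\]

\begin{definition}
A \emph{rent schedule} for the buyer is a bounded function $U(v|h)\ge0$ such that, for all $h,v,v'$,
\begin{equation}\label{IC}
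U(v|h)-U(v'|h)\ \ge\ \sum_c\gamma(c|h)\Big\{(v-v')q(v',c)+\delta\,\Delta_{v,v'}U(\cdot\,|h[v',c])\Big\}.
\end{equation}
Rent schedules for the seller are defined symmetrically.
\end{definition}

These are the incentive and participation constraints of an agent who learns nothing except whether trade occurred. Adding a constant that depends on $h$ does not affect \eqref{IC}.

It is often convenient to measure a schedule against the Vickrey--Clarke--Groves (VCG) payoff. Write
\[
U(v|h)=\sum_c\gamma(c|h)W(v,c)+D(v|h),
\]
and call $D$ the \emph{adjustment}. Let $\ell(v,v',c)=y(v,c)-(v-c)q(v',c)\ge0$ be the surplus destroyed by a lie, and define
\[
\Gamma_D(v,v',c\,|h)=D(v|h)-D(v'|h)+\ell(v,v',c)-\delta\,\Delta_{v,v'}D(\cdot\,|h[v',c]).
\]
Iterated expectations give
\begin{equation}\label{tower}
\sum_c\gamma(c|h)\,\gamma(c'|h[v',c])=\sum_c\gamma(c|h)\,g(c'|c).
\end{equation}
By \eqref{tower} and the recursion for $W$, the slack in \eqref{IC} equals $\sum_c\gamma(c|h)\Gamma_D(v,v',c\,|h)$.

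\section{Efficiency: a full characterization}

The \emph{margin} is the largest surplus that can be left over, after rents, at every trade history:
\begin{equation}\label{margin}
M=\sup_{U_B,U_S}\ \inf_{t\ge0,\ \omega}\ \E\big[W(\theta_{t+1})-U_B(v_{t+1}|h_B)-U_S(c_{t+1}|h_S)\ \big|\ q^t=\omega\big].
\end{equation}
The supremum is over pairs of rent schedules. I call the conditional expectation in \eqref{margin} the \emph{budget} at $\omega$.

\begin{lemma}\label{attain}
$M$ is finite and the supremum is attained. Moreover, $M$ is the decreasing limit of the values of finite linear programs obtained by truncating \eqref{margin}.
\end{lemma}

For monotone types the optimal schedules come from Lamba's mechanism. When $v>c$, let
\[
u_B(v,c)=v-\min\{v'\in\V:v'>c\},\qquad u_S(v,c)=\max\{c'\in\C:c'<v\}-c,
\]
and let both be zero when $v<c$. Let $U_i^{vcg}(\theta)=\E[\sum_{k\ge0}\delta^ku_i(\theta_{t+k})\mid\theta_t=\theta]$, and put
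\[
U_B^*(v,c)=U_B^{vcg}(v,c)-U_B^{vcg}(\underline v,c),\qquad
U_S^*(v,c)=U_S^{vcg}(v,c)-U_S^{vcg}(v,\overline c).
\]
With $\varphi=W-U_B^*-U_S^*$, define
\[
\Pi^*(\theta)=\E[\varphi(\theta_{t+1})\mid\theta_t=\theta],\qquad
\Pi^*(\omega)=\E[\varphi(\theta_{t+1})\mid q^t=\omega].
\]
Theorem 1 of \citet{Lamba} states that, for monotone types, a public direct mechanism sustains efficiency under interim budget balance, or equivalently under ex post budget balance, if and only if
\[
M_0:=\min\big\{\Pi^*(\emptyset),\ \min_\theta\Pi^*(\theta)\big\}\ge0 .
\]
The main result covers all mechanisms and does not require monotonicity.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Some mechanism sustains efficiency under interim budget balance if and only if $M\ge0$.
\item[(ii)] Some mechanism sustains efficiency under ex post budget balance if $M>0$, and only if $M\ge0$. When $M>0$, there are $R$ and $L$ such that this can be done by a direct mechanism whose price is always $R$ or $-R$, and which still works if each report is published after $L$ periods.
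\item[(iii)] If types are monotone, then $M=\inf_\omega\Pi^*(\omega)$.
\end{enumerate}
\end{theorem}

Necessity holds because the trade history is common knowledge. Whatever else the agents learn, their rents averaged over that history cannot exceed the surplus. The substance of the theorem is that nothing else has to become common knowledge. Section \ref{impl} gives the constructions.

The case $M=0$ in part (ii) is examined in Section \ref{info}. It is exceptional.

\begin{corollary}\label{generic}
Fix the primitives and add a constant $s$ to all of the buyer's values. For all but finitely many $s$, efficiency can be sustained under ex post budget balance if and only if $M\ge0$.
\end{corollary}

The formula in part (iii) involves infinitely many histories, but it can be computed to any accuracy. For $L\geq0$, let $M_L$ be the least of the following finitely many numbers: $\Pi^*(\omega)$ for $\omega$ of length at most $L$, and all values of $\E[\Pi^*(\theta_{L+1})\mid\theta_1,q_2,\dots,q_{L+1}]$. For $L=0$ this is the number $M_0$ above.

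\begin{corollary}\label{finite}
If types are monotone, then $M_L\le M\le M_L+\rho^L\big(\max_\theta\Pi^*(\theta)-\min_\theta\Pi^*(\theta)\big)$ for every $L$.
\end{corollary}

\subsection{Comparative statics}\label{cs}

Let $\V=\{a,1\}$ and $\C=\{0,1-a\}$ with $0<a<1/4$. Call the state $(1,0)$ \emph{thick} and the other two trading states \emph{thin}. In the only remaining state, $(a,1-a)$, there is no trade. Suppose that priors are uniform and that each type repeats with probability $\alpha\in[1/2,1)$. This is Lamba's uniform symmetric example.

Put $\lambda=2\alpha-1$ and $S_j=1/(1-\delta\lambda^j)$. Let $\sigma=1$ if $v=1$ and $\tau=1$ if $c=0$, and let them equal $-1$ otherwise. Then
\begin{equation}\label{two}
4\Pi^*(\theta)=(1+2a)S_0-2(1-a)S_1+\lambda\,[aS_1-(1-a)S_2](\sigma+\tau)-\lambda^2S_2\,\sigma\tau .
\end{equation}
The thick state is the worst one, and a public mechanism must survive its announcement. Trades alone never make that state more likely than not.

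\begin{corollary}\label{twotype}
In this example $M=\min\{\Pi^*(a,1-a),\ z\,\Pi^*(\text{thick})+(1-z)\,\Pi^*(\text{thin})\}$, where
\[
\frac{z}{1-z}=\frac{\sqrt{(1-\alpha)^2+8\alpha^2}-(1-\alpha)}{4\alpha}.
\]
\end{corollary}

Table \ref{tab} gives the resulting critical discount factors. Confidentiality closes more than half of the distance between public mechanisms and the benchmark in which the budget need only balance ex ante.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Persistence $\alpha$ & 0.6&0.7&0.8&0.9\\\hline
Public mechanisms ($M_0=0$)&0.57&0.70&0.81&0.91\\
All mechanisms ($M=0$)&0.51&0.60&0.71&0.84\\
Ex ante budget balance ($\Pi^*(\emptyset)=0$)&0.48&0.55&0.65&0.78\\\hline
\end{tabular}
\caption{Critical discount factors for $a=0.05$, rounded to two decimals.}\label{tab}
\end{table}

\section{Implementation}\label{impl}

The budget may be non-negative given the trades and yet negative given the reports. The shortfall must then be assigned to an agent who does not know about it. The next lemma does this with bets that each agent regards as fair.

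\begin{lemma}\label{split}
Fix a trade history $\omega$ of length $t$, and condition all expectations on it. Let $Z(\theta^t)$ satisfy $|Z|\le1$ and depend only on the last $K$ type profiles, where $K=t$ is allowed. Then
\[
Z-\E Z=\sum_{j=1}^t(a_{B,j}+a_{S,j}),\qquad |a_{B,j}|,\,|a_{S,j}|\le 8\zeta^{-4}\rho^{\max\{t-j-K,\,0\}},
\]
where $a_{B,j}$ has mean zero given all coordinates of $\theta^t$ except $c_j$, and $a_{S,j}$ has mean zero given all coordinates except $v_j$.
\end{lemma}

In both mechanisms below, trade is efficient given the reports, and $\theta^t$ denotes the reported history.

\subsection{Under interim budget balance}\label{interim}

Suppose $M\ge0$, and let $U_B,U_S$ attain \eqref{margin}.

\medskip\noindent\textbf{Step 1: base payments.} After own history $h$, charge a buyer who reports $v$ the amount
\[
X_B(v|h)=\sum_c\gamma(c|h)\Big\{v\,q(v,c)+\delta\sum_uf(u|v)\,U_B(u|h[v,c])\Big\}-U_B(v|h).
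\]
Define the seller's receipt $X_S$ symmetrically. These payments reveal nothing. Let $Z(\theta^t)$ be the intermediary's expected discounted profit from them, from period $t+1$ on. Then $\E[Z|q^t]\ge0$, but $Z$ may be negative. Put
\[
\hat Z(\theta^t)=Z(\theta^t)-\E[Z|q^t],\qquad Y(\theta^t)=\delta\,\E[\hat Z(\theta^{t+1})|\theta^t]-\hat Z(\theta^t).
\]
The function $Y$ is bounded, $\E[Y|q^t]=0$, and $Y=0$ at $t=0$.

\medskip\noindent\textbf{Step 2: fair bets.} After $t$ periods write $Y=A_B+A_S$, where $A_i$ is a function of the mediator's record and has mean zero given everything that agent $i$ has seen. Section \ref{pfinterim} does this using Lemma \ref{split}.

\medskip\noindent\textbf{Step 3: uninformative settlement.} In period $t+1$ agent $i$ pays an additional $R_{t+1}\xi_{i,t+1}$. The signs $\xi_{i,t+1}\in\{-1,1\}$ are drawn independently, with means
\begin{equation}\label{signs}
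e_{B,t+1}=\frac{A_B}{R_{t+1}\,|\C|\,g(c_{t+1}|c_t)},\qquad e_{S,t+1}=\frac{A_S}{R_{t+1}\,|\V|\,f(v_{t+1}|v_t)} .
\end{equation}
The stakes $R_t$ are a constant multiple of $t^3$.

\medskip
Dividing by the transition probability makes the buyer's sign independent of the seller's current cost, from the buyer's point of view. His incentives are therefore exactly those of Step 1. This is why the construction needs no slack.

\subsection{Under ex post budget balance}\label{expost}

A common price does move beliefs, so the constraints need some slack. A positive margin supplies it.

\begin{lemma}\label{regular}
If $M>0$, there are $m,\kappa>0$, an integer $K\geq1$, and rent schedules with adjustments $D_B,D_S$, such that:
\begin{enumerate}
\item[(a)] the budget is at least $m$ at every trade history;
\item[(b)] given the trade history, $D_i$ depends on agent $i$'s past types only through the last $K$;
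\item[(c)] for each pair $v,v'$, either $\Gamma_{D_B}(v,v',c\,|h)=0$ for all $c$ and $h$, or \eqref{IC} holds with slack at least $\kappa$ for all $h$; and likewise for the seller.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 1: promises.} Take these schedules and let
\[
Z(\theta^t)=-\E\big[W(\theta_{t+1})+D_B(v_{t+1}|h_B)+D_S(c_{t+1}|h_S)\mid\theta^t\big].
\]
Then $\E[Z|q^t]$ is the budget at $q^t$. Apply Lemma \ref{split} to $Z$, after scaling, and put $A_i=\frac12\E[Z|q^t]+\sum_ja_{i,j}$. By (b), the $A_i$ are bounded uniformly in $t$. Promise the buyer
\[
\U_B(v|\theta^t)=\sum_cg(c|c_t)W(v,c)+D_B(v|h_B)+A_B(\theta^t),
\]
and the seller the symmetric amount. Since $A_B+A_S=Z$,
\begin{equation}\label{exhaust}
\E[\U_B(v_{t+1}|\theta^t)+\U_S(c_{t+1}|\theta^t)\mid\theta^t]=\E[W(\theta_{t+1})\mid\theta^t].
\end{equation}

\noindent\textbf{Step 2: the mean price.} The expected payments that keep these promises are
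\begin{align*}
X_B(v|\theta^t)&=\E[v\,q(\theta_{t+1})+\delta\,\U_B(v_{t+2}|\theta^{t+1})\mid\theta^t,v_{t+1}=v]-\U_B(v|\theta^t),\\
X_S(c|\theta^t)&=\E[c\,q(\theta_{t+1})-\delta\,\U_S(c_{t+2}|\theta^{t+1})\mid\theta^t,c_{t+1}=c]+\U_S(c|\theta^t).
\end{align*}
By \eqref{exhaust} and the recursion for $W$, they have the same mean $X(\theta^t)$ given $\theta^t$. Set
\[
\bar x_{t+1}=X_B(v_{t+1}|\theta^t)+X_S(c_{t+1}|\theta^t)-X(\theta^t).
\]
There is a constant $\bar X$ with $|\bar x_t|\le\bar X$ at all histories.

\medskip\noindent\textbf{Step 3: the price.} Fix a large $R>\bar X$. The price in period $t$ is $\pm R$ with probability $\frac12(1\pm\bar x_t/R)$.\footnote{The mediator need not randomize. Each agent can submit a uniform number in $[0,1)$, and the mediator can use their sum modulo one. This is a jointly controlled lottery \citep{Aumann}.}

\medskip
Each price reveals little, and old information fades because the chains mix. So beliefs stay close to $\gamma$ forever. Section \ref{pfexpost} verifies the equilibrium.

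\section{Information in dynamic mechanisms}\label{info}

\subsection{The cost of publicity}

Public mechanisms are not the most permissive ones under ex post budget balance, and they can fall short by any amount of patience.

\begin{proposition}\label{gap}
For every $\bar\delta<1$ there is an economy with two monotone types per agent in which $M>0$ for all $\delta\in(0,1)$, but $M_0<0$ for all $\delta\le\bar\delta$.
\end{proposition}

In this economy the thick state is rare and persistent. Announcing it creates a history at which rents exceed the remaining surplus. A run of trades, however long, is much more likely to come from a thin state.

\subsection{When the intermediary matters}

By Theorem \ref{main}, the two notions of budget balance can differ only when $M=0$. They do sometimes differ there.

\begin{proposition}\label{boundary}
There are monotone primitives with $M=0$ for which no mechanism sustains efficiency under ex post budget balance. There are also monotone primitives with $M=0$ for which some mechanism does.
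\end{proposition}

With no slack, the price must reveal nothing at all about future profit. In the first example this contradicts the buyer's incentive constraints. Hence part (ii) of Theorem \ref{main} cannot be sharpened to any necessary and sufficient condition on $M$ alone.

\section{Conclusion}

Whether repeated trade can be efficient depends on what the trades themselves reveal. Payments can be arranged to reveal almost nothing more, with or without an intermediary.

Several questions remain. I give no finer test for ex post budget balance at $M=0$. Without monotonicity, $M$ is the value of a linear program and I have no closed form for it. The constructions use risk neutrality and may need large payments: the price $R$ can be large when the margin is small, and at $M=0$ the intermediary's stakes grow polynomially in time. A cap on payments would force prices to be informative, and finding the best disclosure under such a cap is a natural next problem.

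\section{Appendix}

Throughout, $C$ and the constants in $O(\cdot)$ do not depend on the date or the history, and may change from line to line.

\subsection{Conditioned chains}

\begin{lemma}\label{chain}
Let a finite Markov chain have all initial and transition probabilities at least $\zeta$. Condition it to lie in non-empty sets $E_1,\dots,E_t$ at dates $1,\dots,t$.
\begin{enumerate}
\item[(a)] The conditioned process is Markov. Its transition into date $j$ depends only on $E_j,\dots,E_t$, and gives each point of $E_j$ probability at least $\zeta^2$.
\item[(b)] Any $k$ consecutive transitions contract total variation distance by a factor $\rho^k$.
\item[(c)] Given the states at all other dates, each point of $E_j$ has probability at least $\zeta^2$ at date $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix, and let $\beta_j(x)$ be the probability of meeting the constraints after date $j$ from state $x$. Conditioning on the next step gives $\beta_j(x)\ge\zeta\beta_j(x')$ for all $x,x'$. The conditioned transition from $x$ to $x'\in E_j$ is proportional to $P(x,x')\beta_j(x')$, which proves (a). All rows share mass at least $\zeta^2$ on a common state, which proves (b). In (c), the probability of $x$ is proportional to $P(x_{j-1},x)P(x,x_{j+1})\geq\zeta^2$, with the obvious changes at the two ends, and the normalizing sum is at most one.
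\end{proof}

The lemma applies to $\theta^t$ given $q^t$, and to $c^t$ given the buyer's own history.

\subsection{Proof of Lemma \ref{attain}}

The adjustment $D=0$ gives a rent schedule, and every budget is at most $\max W$. So $M$ is finite.

For a rent schedule $U$, let $o$ be the supremum of $U(v'|h)-U(v|h)$ over $h,v,v'$. By \eqref{IC}, $o\le\overline v-\underline v+\delta o$. Subtracting $\min_vU(v|h)$ at each $h$ preserves \eqref{IC} and lowers no budget. We may therefore restrict both schedules to take values in $[0,\bar U]$, where $\bar U=\max\{\overline v-\underline v,\overline c-\underline c\}/(1-\delta)$. Such pairs form a compact set in the product topology, and the infimum of the budgets is upper semicontinuous. So the supremum is attained.

Now keep only the variables and budgets at histories of length at most $T$, the bounds $[0,\bar U]$, and the constraints \eqref{IC} at shorter histories. The values of these finite programs decrease in $T$ and are at least $M$. A pointwise limit point of their solutions is a pair of rent schedules whose budgets are all at least the limiting value. That value is therefore $M$. \qed

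\subsection{Proof of necessity in Theorem \ref{main}}\label{pfnec}

Fix an equilibrium that sustains efficiency under interim budget balance. Let $\hat U_B(v|h)$ be the buyer's expected payoff from period $t+1$ on, discounted to that period, given $(v^t,q^t)=h$ and $v_{t+1}=v$. He knows whether this event has occurred, so he can deviate on it alone. His types affect play only through his strategy. Consider three deviations.

First, he can leave. Hence $\hat U_B(v|h)\ge0$.

Second, he can follow his equilibrium strategy as if his type in period $t+1$ had been $v'$, using his true types afterwards. Relative to type $v'$, his current payoff changes by $(v-v')\sum_c\gamma(c|h)q(v',c)$, and his next type is drawn from $f(\cdot|v)$ instead of $f(\cdot|v')$. This deviation is unprofitable, so $\hat U_B$ satisfies \eqref{IC}.

Third, he can simulate an independent copy of his chain started at $v'$, and follow his equilibrium strategy for the simulated types forever. Trades and payments then have the same law as for type $v'$. Hence $\hat U_B(v|h)\ge\hat U_B(v'|h)-(\overline v-\underline v)/(1-\delta)$.

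It follows that $U_B=\hat U_B-\min_v\hat U_B(v|\cdot)$ is a rent schedule with $U_B\le\hat U_B$. The same holds for the seller. The agents' payoffs and the intermediary's profit add up to the surplus, and $q^t$ is part of the mediator's record. Therefore $\E[W(\theta_{t+1})-\hat U_B-\hat U_S\mid q^t]\ge0$ at every trade history, and $M\ge0$. \qed

\subsection{Proof of Lemma \ref{split}}

Let $\mu$ be the law of $\theta^t$ given $\omega$. Its support is the product of the sets $\{\theta:q(\theta)=q_j\}$. Put $Z_j=\E[Z|\theta^j]-\E Z$. By Lemma \ref{chain}(b), $|Z_j|\le2\rho^{\max\{t-j-K,0\}}$. Define $T_0=0$, $T_t=Z_t$, and
\[
T_j=Z_j\,\frac{\mu(\theta_{j+1})}{\mu(\theta_{j+1}|\theta_j)}\qquad(0<j<t).
\]
Then $|T_j|\le\zeta^{-2}|Z_j|$. By the Markov property,
\[
\mu(\theta^t)\,T_j=Z_j\,\mu(\theta^j)\,\mu(\theta_{j+1},\dots,\theta_t).
\]
Summing either $\mu T_j$ or $\mu T_{j-1}$ over $\theta_j$ gives $Z_{j-1}\,\mu(\theta^{j-1})\,\mu(\theta_{j+1},\dots,\theta_t)$. So $d_j=T_j-T_{j-1}$ has mean zero given the profiles at all other dates. Also $\sum_jd_j=Z-\E Z$ and $|d_j|\le4\zeta^{-2}\rho^{\max\{t-j-K,0\}}$.

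Fix the profiles at the other dates, and let $\nu$ be the conditional law of $\theta_j$. Let $c^\circ=\underline c$ if $q_j=1$, and $c^\circ=\overline c$ if $q_j=0$. Whenever $(v,c)$ is in the support of $\nu$, so is $(v,c^\circ)$. Define
\[
a_{S,j}(v,c)=\mathbf 1\{c=c^\circ\}\,\frac{\sum_{c'}\nu(v,c')\,d_j(v,c')}{\nu(v,c^\circ)},\qquad a_{B,j}=d_j-a_{S,j}.
\]
By construction $a_{B,j}$ has mean zero given $v$. The function $a_{S,j}$ has mean zero and vanishes unless $c=c^\circ$, so it has mean zero given $c$. The bounds follow from Lemma \ref{chain}(c). \qed

\subsection{Proof of sufficiency in Theorem \ref{main}(i)}\label{pfinterim}

\emph{The bets.} We define $A_B,A_S$ by induction on $t$, starting from $A_B=A_S=0$ at $t=0$. Let $\E_0$ refer to the law under which types are as usual and all signs are independent fair coins. Relative to it, the truthful law of the first $t$ periods has density
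\[
\Lambda_t=\prod_{\tau\le t}(1+\xi_{B,\tau}e_{B,\tau})(1+\xi_{S,\tau}e_{S,\tau}),
\]
and $\E_0[\Lambda_t|\theta^t]=1$. Put $N_t=\E_0[\Lambda_t|\theta^t,\xi_B^t]$.

Lemma \ref{split} with $K=t$ gives $Y=a_B+a_S$, where $a_i$ depends only on $\theta^t$, has mean zero given $h_i$, and satisfies $|a_i|\le Ct$. Set
\[
A_B=\frac{a_B+Y(\Lambda_t-N_t)}{\Lambda_t},\qquad A_S=\frac{a_S+Y(N_t-1)}{\Lambda_t}.
\]
Then $A_B+A_S=Y$. Under $\E_0$, the first numerator has mean zero given $(h_B,\xi_B^t)$. The second has mean zero given $(h_S,\xi_S^t)$, because $\E_0[N_t|\theta^t,\xi_S^t]=1$. By Bayes' rule,
\begin{equation}\label{fair}
\E[A_i\mid h_i,\xi_i^t]=0,\qquad i=B,S.
\end{equation}

As long as $\Lambda_t\in[1/2,2]$ at all records, we have $|A_i|\le C_1(t+1)$ for a constant $C_1$ that does not depend on the stakes. Choose $R_t=10C_1t^3/\zeta$. Then \eqref{signs} gives $|e_{i,t+1}|\le1/(10(t+1)^2)$. These bounds sum to less than $1/3$ over both agents and all dates. So $\Lambda_{t+1}\in[2/3,e^{1/3}]\subset[1/2,2]$, and the induction continues. Discounted payments are absolutely summable under all strategies.

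\emph{The budget.} By \eqref{signs}, the expected revenue from the bets in period $t+1$, given the record of the first $t$ periods, is $A_B+A_S=Y(\theta^t)$. The discounted sum of these revenues telescopes to $-\hat Z(\theta^t)$. The intermediary's expected profit is therefore $Z-\hat Z=\E[Z|q^t]$. The base payments deliver the continuation payoffs $U_B$ and $U_S$, so this number is the budget at $q^t$. It is at least $M\ge0$.

\emph{The agents.} By \eqref{signs} and \eqref{fair}, for every $c$,
\[
\E[e_{B,t+1}\mathbf 1\{c_{t+1}=c\}\mid h_B,\xi_B^t]=\frac{\E[A_B\mid h_B,\xi_B^t]}{R_{t+1}|\C|}=0 .
\]
Thus $\xi_{B,t+1}$ is a fair coin given the buyer's past observations and $c_{t+1}$, whatever he reports in period $t+1$. By induction, his belief about $c_{t+1}$ is always $\gamma(\cdot|h_B)$, and every bet has mean zero for him. This remains true after he has lied, because only his reports affect the mechanism.

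He therefore faces the problem of Step 1, together with irrelevant coin tosses. In that problem truth-telling yields $U_B\ge0$, and \eqref{IC} rules out one-shot lies. The one-shot deviation principle completes the argument. The seller's case is symmetric. \qed

\subsection{Proof of Lemma \ref{regular}}

Start from schedules that attain $M$, and let $D$ be the buyer's adjustment. The seller's is modified in the same way.

\emph{Twins.} Write $v\sim_0v'$ if $q(v,\cdot)=q(v',\cdot)$. Write $v\sim_{k+1}v'$ if $v\sim_kv'$ and $f(E|v)=f(E|v')$ for every class $E$ of $\sim_k$. These relations are constant from some index $n$ on. Call $v,v'$ \emph{twins} if $v\sim_nv'$.

For twins, $\ell(v,v',\cdot)=0$, and $f(\cdot|v)$ and $f(\cdot|v')$ give the same mass to every class of twins. So if an adjustment takes equal values on twins at every history, then its $\Gamma$ vanishes identically for every pair of twins.

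Every bounded adjustment that satisfies \eqref{IC} has this property. Indeed, let $o$ be the supremum of $D(v'|h)-D(v|h)$ over histories and twins. For twins, $|\Delta_{v,v'}D(\cdot|h')|\le o$ at every $h'$. So \eqref{IC} gives $o\le\delta o$, and $o=0$.

\emph{A strict adjustment.} Let $[v]_k$ be the class of $v$ under $\sim_k$. For a small $\varepsilon>0$ put
\[
s(w,v)=\sum_{k=0}^n\varepsilon^{k+1}\log f([v]_k\,|\,w).
\]
Let $\phi$ solve $\phi(v)=\delta\sum_uf(u|v)[s(v,u)+\phi(u)]$. Define $D^0(v|h)=s(v_t,v)+\phi(v)$, where $v_t$ is the last type in $h$, and omit the first term if $h$ is empty. Substitution gives
\[
\Gamma_{D^0}(v,v',c\,|h)=s(v_t,v)-s(v_t,v')+\ell(v,v',c)+\delta\sum_{k=0}^n\varepsilon^{k+1}H_k(v,v').
\]
Here $H_k(v,v')\ge0$ is the relative entropy of $f(\cdot|v)$ with respect to $f(\cdot|v')$ on the classes of $\sim_k$.

For twins this expression is zero. Otherwise let $j$ be the first index with $v\not\sim_jv'$. The difference of the two scores is then $O(\varepsilon^{j+1})$. If $j=0$, some cost $c$ lies strictly between $v$ and $v'$, and it has $\ell(v,v',c)>0$ and $\gamma(c|h)\ge\zeta$. If $j\ge1$, then $H_{j-1}(v,v')>0$, and this term has weight $\delta\varepsilon^j$. So for small $\varepsilon$ there is $\kappa_0>0$ such that $D^0$ satisfies \eqref{IC} with slack at least $\kappa_0$ for all non-twins. In particular, $D^0$ is equal on twins. Fix such an $\varepsilon$.

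\emph{Forgetting.} For $k\ge1$, let $\mathcal G_k$ be generated by $q^t$ and the last $k$ of $v_1,\dots,v_t$, or by all of them if $t\le k$. For fixed $v$ and $c$, let $D^k(v|h)$ and $\gamma^k(c|h)$ be the conditional expectations of $D(v|h)$ and $\gamma(c|h)$ given $\mathcal G_k$. By Lemma \ref{chain}(a) and (b), $\gamma^k=\gamma+O(\rho^k)$.

Take conditional expectations in $\sum_c\gamma(c|h)\Gamma_D(v,v',c\,|h)\ge0$. Given $\mathcal G_k$, the type $v_{t+1}$ is independent of $(h,c_{t+1})$. Also, $\mathcal G_k$, $v_{t+1}$ and $q_{t+1}$ together generate the next period's $\mathcal G_{k+1}$. Hence
\[
D^k(v|h)-D^k(v'|h)+\sum_c\gamma^k(c|h)\Big\{\ell(v,v',c)-\delta\,\Delta_{v,v'}D^{k+1}(\cdot\,|h[v',c])\Big\}\ge0 .
\]
Let $\bar D=J^{-1}\sum_{k=J+1}^{2J}D^k$. Shifting the index $k$ by one changes this average by $O(1/J)$. So $\bar D$ satisfies \eqref{IC} up to an error $O(1/J)$.

Averaging $U\geq0$ in the same way shows that the schedule associated with $\bar D$ is at least $-O(1/J)$. The function $\bar D$ is equal on twins. Finally, $\E[\bar D(v_{t+1}|h)|q^t]=\E[D(v_{t+1}|h)|q^t]$, so no budget has changed.

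\emph{Mixing.} For $\eta\in(0,1)$ take $D_B=(1-\eta)\bar D+\eta D^0+C(\eta+1/J)$, with $C$ large enough to make the schedule non-negative. This adjustment is equal on twins. Since $\Gamma_D$ is affine in $D$, the slack for non-twins is at least $\eta\kappa_0-O(1/J)$. After both agents' schedules have been modified, every budget is at least $M-O(\eta+1/J)$. Choose $\eta$ small, then $J$ large, and put $K=2J$. \qed

\subsection{Proof of sufficiency in Theorem \ref{main}(ii)}\label{pfexpost}

Consider the mechanism of Section \ref{expost}, with a truthful seller. Given $\theta^t$, a buyer who reports $v$ expects to pay $X_B(v|\theta^t)$. The promises are bounded, so his payoff from truth-telling from then on is $\U_B(v|\theta^t)$. The terms $A_B$ do not depend on his current type and therefore cancel from his incentive constraints. By the recursion for $W$, his loss from reporting $v'$ once, given $\theta^t$, is
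\begin{equation}\label{loss}
\sum_cg(c|c_t)\,\Gamma_{D_B}(v,v',c\,|h_B).
\end{equation}

Suppose that after $t$ periods he knows $h_B$, all past prices, and also $c^{t-L}$ (which is empty if $t\le L$). It suffices to check his constraints with this information, since those for a less informed buyer follow by averaging. His true past types tell him nothing further about the seller.

Let $Q$ be the law of $c^t$ given only $h_B$ and $c^{t-L}$. His posterior is $Q$ reweighted by the likelihood $\prod_{\tau\le t}\frac12(1\pm\bar x_\tau/R)$ of the observed prices. The factors with $\tau\le t-L$ are determined by what he already knows. So the density of his posterior with respect to $Q$ lies in $[1/r,r]$, where
\[
r=\Big(\frac{R+\bar X}{R-\bar X}\Big)^L .
\]
Under $Q$, Lemma \ref{chain}(b) puts the law of $c_{t+1}$ within $\rho^L$ of $\gamma(\cdot|h_B)$. By Lemma \ref{split}, the terms $a_{B,j}$ with $j>t-L$ have mean zero under $Q$, and the others sum to $O(\rho^L)$.

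Put $\varepsilon=\rho^L+r-1$. The following estimates hold with a constant $C$ that does not depend on $L$ or $R$. By Lemma \ref{regular}(c), the posterior mean of \eqref{loss} is either exactly zero or at least $\kappa-C\varepsilon$. By Lemma \ref{regular}(a), the posterior mean of $\U_B(v|\theta^t)$ is at least $U_B(v|h_B)+m/2-C\varepsilon$.

Choose $L$, and then $R$, so that $C\varepsilon<\min\{\kappa,m/2\}$ for both agents. Then neither a one-shot lie nor leaving is ever profitable. Payoffs are bounded, so the one-shot deviation principle applies. \qed

\subsection{Proof of Theorem \ref{main}(iii)}\label{pfmono}

List the values as $v^{(1)}<\dots<v^{(N)}$. Then $u_B(v^{(i+1)},c)-u_B(v^{(i)},c)=(v^{(i+1)}-v^{(i)})\,q(v^{(i)},c)$. Put $U_B^*(v|h)=\sum_c\gamma(c|h)U^*_B(v,c)$. By \eqref{tower}, its slack in \eqref{IC} is
\[
\sum_c\gamma(c|h)\,[u_B(v,c)-u_B(v',c)-(v-v')q(v',c)].
\]
This is non-negative because $q$ is non-decreasing in $v$, and it is zero when $(v,v')=(v^{(i+1)},v^{(i)})$. Monotonicity of the chain makes $U_B^{vcg}$ non-decreasing in $v$, so $U_B^*\ge0$. Thus $U_B^*(\cdot|\cdot)$ is a rent schedule.

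It is the smallest one. Let $U$ be any rent schedule, put $G=U-U_B^*$, and define
\[
e_i=\sup_h\max\{G(v^{(i)}|h)-G(v^{(i+1)}|h),\,0\},\qquad
n_{ik}=F(v^{(k)}|v^{(i)})-F(v^{(k)}|v^{(i+1)})\ge0,
\]
where $F(\cdot|v)$ is the distribution function of $f(\cdot|v)$. Subtract the binding constraint for $U_B^*$ from the corresponding constraint for $U$, and sum by parts. This gives $e_i\le\delta\sum_kn_{ik}e_k$. The sum $\sum_in_{ik}$ telescopes and is at most one. Hence $\sum_ie_i\le\delta\sum_ie_i$, and every $e_i$ is zero. So $G(v|h)\ge G(\underline v|h)=U(\underline v|h)\ge0$.

The same holds for the seller. The two smallest schedules maximize all budgets at once, and their budget at $\omega$ is $\Pi^*(\omega)$. \qed

\subsection{Proofs of the corollaries}

\emph{Corollary \ref{generic}.} Removing the finitely many $s$ at which the supports meet leaves finitely many intervals, on each of which the efficient rule is constant. If that rule never trades, efficiency is sustained without payments and $M\ge0$. Otherwise, the set of rent schedules is constant on the interval, and raising $s$ by $\varepsilon$ raises every budget by at least $\zeta\varepsilon$. So $M$ vanishes at most once on the interval. Now apply Theorem \ref{main}(ii). \qed

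\medskip\noindent
\emph{Corollary \ref{finite}.} If $\omega$ has length $t>L$, condition further on $\theta_{t-L}$. This writes $\Pi^*(\omega)$ as an average of numbers that appear in the definition of $M_L$. Hence $M\ge M_L$. Conversely, by Lemma \ref{chain}(b), $\E[\Pi^*(\theta_{L+1})|\theta_1,q_2,\dots,q_{L+1}]$ is within $\rho^L(\max_\theta\Pi^*-\min_\theta\Pi^*)$ of $\Pi^*(\omega)$ for $\omega=(q(\theta_1),q_2,\dots,q_{L+1})$. \qed

\medskip\noindent
\emph{Corollary \ref{twotype}.} We have $4y=1+2a+\sigma+\tau+(1-2a)\sigma\tau$ and $4u_B=4u_S=(1-a)(1+\sigma)(1+\tau)$. Each period multiplies the conditional means of $\sigma$ and $\tau$ by $\lambda$. Hence
\[
4W=(1+2a)S_0+S_1(\sigma+\tau)+(1-2a)S_2\sigma\tau,\qquad 4U_B^*=(1-a)(1+\sigma)(S_1+\tau S_2),
\]
and symmetrically for $U_S^*$. This gives \eqref{two}. Since $S_1\le2S_2$, the coefficient of $\sigma+\tau$ there is non-positive, and the thick state is the worst.

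A period without trade reveals the state $(a,1-a)$. After a trade, let $o$ be the odds of thick against thin. A further trade maps $o$ to
\[
\frac{o\,\alpha^2+\alpha(1-\alpha)}{2o\,\alpha(1-\alpha)+\alpha^2+(1-\alpha)^2}.
\]
This map is non-decreasing. Its unique positive fixed point $o^*$ solves $2\alpha o^2+(1-\alpha)o=\alpha$, and $o^*\ge1/2$. A run of trades starts with odds $1/2$ in period 1, and with odds $(1-\alpha)/(2\alpha)\le1/2$ after a period without trade. The odds therefore stay at or below $o^*=z/(1-z)$ and converge to it along a long run. The prior is stationary, so $\Pi^*(\emptyset)$ is an average of the values at histories of length one. Theorem \ref{main}(iii) now gives the formula. \qed

\medskip
For Table \ref{tab}, take $a=0.05$. Since $z\ge1/3$, the second term in Corollary \ref{twotype} is the smaller one. Each of $M_0$, $M$ and $\Pi^*(\emptyset)$ is then a positive multiple of $S_0$ minus a non-negative combination of $S_1$ and $S_2$. After multiplication by $1-\delta$ each is increasing in $\delta$, and the table reports its root.

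\subsection{Proof of Proposition \ref{gap}}

Use the supports of Section \ref{cs} with $a=1/10$. Call the types $v=1$ and $c=0$ \emph{good}. Let $0<\eta\le1/20$. Each agent is initially good with probability $\eta$. A good type stays good with probability $\alpha=(1+\eta)/2$, and the other type becomes good with probability $\beta=\eta/2$. These chains are monotone.

A run of trades starts with odds of thick against thin equal to $\eta/(2-2\eta)$ or $\beta/(2-2\beta)$. Both are at most $2\eta$. A further trade maps $o\le2\eta$ to
\[
\frac{o\,\alpha^2+\alpha\beta}{2o\,\alpha(1-\alpha)+\alpha(1-\beta)+\beta(1-\alpha)}\le\frac{o\,\alpha+\beta}{1-\beta}\le2\eta .
\]
So after any history that ends in a trade, the thick state has probability at most $1/10$.

The flow $y-u_B-u_S$ equals $a$ in thin states, $2a-1$ in the thick state, and zero otherwise. Its mean given $q^t$ is therefore at least $q_t/100$. Since $\varphi\ge W-U_B^{vcg}-U_S^{vcg}$, we get $\Pi^*(\omega)\ge\zeta/100$ for all $\omega$. Thus $M>0$ for every $\delta$.

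At $\eta=0$ we have $U_i^*=U_i^{vcg}$, and so
\[
\Pi^*(\text{thick})=\sum_{k\ge0}\delta^k\big(2a\,2^{-k-1}-4^{-k-1}\big)=\frac{a}{1-\delta/2}-\frac1{4-\delta}\le\frac15-\frac14 .
\]
The number $\Pi^*(\text{thick})$ is continuous in $(\eta,\delta)$ on $[0,1/20]\times[0,\bar\delta]$. For small $\eta>0$ it is therefore negative for all $\delta\le\bar\delta$. \qed

\subsection{Proof of Proposition \ref{boundary}}

For the second claim, take $\alpha=1/2$, $a=0.05$ and $\delta=8/19$ in Section \ref{cs}. By \eqref{two}, $M=M_0=0$, and Lamba's theorem applies.

\emph{The example.} For the first claim, let $\V=\{0,2,4,6\}$ and $\C=\{1,3,5\}$. Costs are uniform and independent over time, and the buyer's prior is uniform. Write functions on $\V$ as vectors. Let $\nu=(\frac13,\frac16,\frac16,\frac13)$, $\varepsilon=1/12$ and $\varepsilon'=\varepsilon/(1+\delta\varepsilon)$. The transitions are
\[
f(\cdot|0)=\nu+\varepsilon(0,1,-1,0),\qquad f(\cdot|2)=f(\cdot|4)=\nu,\qquad f(\cdot|6)=\nu+\varepsilon'(-1,1,0,0).
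\]
They are monotone and have full support. The discount factor is chosen below.

Averaged over $c$, the trade probability is $p=(0,\frac13,\frac23,1)$, both $u_B$ and $u_S$ equal $u=(0,0,\frac23,2)$, and $y$ equals $p+u$. Because costs are independent over time, $U_S^*=u_S$. Let $\mathcal R=(I-\delta P)^{-1}$, where $P$ is the buyer's transition matrix. The average of $\varphi$ over $c$ is
\[
\bar\varphi=\mathcal Rp-u+(\mathcal Ru)(0).
\]
From $\mathcal Rp=p+\delta P\mathcal Rp$, the middle increment of $\mathcal Rp$ is $1/3$, and the first and last increments are both $(1+\delta\varepsilon)/3$. The three successive increments of $\bar\varphi$ are therefore
\[
\tfrac13(1+\delta\varepsilon),\qquad-\tfrac13,\qquad\tfrac13(1+\delta\varepsilon)-\tfrac43 .
\]
Hence $\Pi^*(v,c)=\pi(v)$, where $\pi=P\bar\varphi=\nu\cdot\bar\varphi+\frac{\varepsilon}{3}(1,0,0,1)$.

The number $\nu\cdot\bar\varphi$ is continuous in $\delta$. It equals $-5/18$ at $\delta=0$ and tends to infinity as $\delta\to1$. Choose $\delta\in(0,1)$ with $\nu\cdot\bar\varphi=-1/72$. Then
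\[
\pi=\tfrac1{72}(1,-1,-1,1).
\]

\emph{The margin is zero.} From the increments of $\bar\varphi$, we get $\Pi^*(\emptyset)=\nu\cdot\bar\varphi+1/9>0$. Both histories of length one have $\Pi^*(\omega)=0$, because $\sum_v\pi(v)p(v)=\sum_v\pi(v)(1-p(v))=0$.

For longer histories it suffices that every row of $P$ give a positive mean to both
\[
72\,\pi p=(0,-\tfrac13,-\tfrac23,1)\quad\text{and}\quad72\,\pi(1-p)=(1,-\tfrac23,-\tfrac13,0).
\]
Under $\nu$ both means are $1/6$, and the perturbations lower them by at most $5\varepsilon/3<1/6$. So $M=0$.

\emph{Ex post budget balance fails.} Suppose that some mechanism sustains efficiency with a common price. Let $E$ be an event of positive probability that is determined by $x_1$. From period 2 on, both agents know whether $E$ has occurred. The arguments of Sections \ref{pfnec} and \ref{pfmono} therefore apply to histories of length at least one with every probability, including $\gamma$, also conditioned on $E$. Identity \eqref{tower} is unaffected by this conditioning.

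It follows that, given $E$, agent $i$'s expected payoff from period 2 on is at least $\E[U_i^*(\theta_2)|E]$. The two payoffs add up to $\E[W(\theta_2)|E]$. Hence $\E[\pi(v_1)|E]\ge0$ for every such $E$. But $\E[\pi(v_1)]=0$. So $\E[\pi(v_1)|x_1]=0$ almost surely, and
\begin{equation}\label{orth}
\E[x_1\pi(v_1)]=0 .
\end{equation}

The equality $\E[\pi(v_1)]=0$ also forces the unconditional rent bounds to bind in period 2. So $\hat U_B(\cdot|h)=U_B^*(\cdot|h)$ at every $h$ of length one, and this function does not depend on $h$ because costs are independent over time. With $X(v)=\E[x_1|v_1=v]$, the first-period constraint \eqref{IC} for $\hat U_B$ thus reduces to
\[
v\,p(v)-X(v)\ge v\,p(v')-X(v').
\]
Taking $(v,v')=(2,0)$ gives $X(2)-X(0)\le2/3$. Taking $(v,v')=(4,6)$ gives $X(6)-X(4)\ge4/3$. Therefore
\[
288\,\E[x_1\pi(v_1)]=X(0)-X(2)-X(4)+X(6)\ge\tfrac23,
\]
which contradicts \eqref{orth}. \qed

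\end{document}
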